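\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\seff}{\sigma_{\rm eff}}

\begin{document}

\title{Double Parton Scattering in $Z$ Boson plus Jets Production\\ without a Single-Scattering Template}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a measurement of the effective cross section $\seff$ of double parton scattering (DPS) in the $Z\otimes jj$ channel that needs no template for the single parton scattering (SPS) background. We prove that, for a suitable selection, the complete $\mathcal O(\alpha_s^2)$ background is analytic in the squared transverse momentum $q_T^2$ of the boson, within a radius fixed by the jet threshold. Weighting events with Legendre polynomials in $q_T^2$ therefore suppresses it geometrically with the degree. In a solvable independent-emission benchmark, every cut on $q_T$ leaves a background of at least 54\% of the signal, whereas the cubic weight leaves less than 0.5\%, and consecutive weights bound $\seff$ from opposite sides. For representative LHC rates the statistical error of the cubic weight is 3.4\% with $300~{\rm fb}^{-1}$ and 1.1\% with $3000~{\rm fb}^{-1}$. All results are analytic, and detector effects are not included.
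\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Multiple parton interactions give access to the transverse distribution of parton pairs in the proton. Their simplest form is double parton scattering (DPS), whose rate for two different subprocesses $A$ and $B$ is usually written as
\be\label{pocket}
\sigma^{\rm DPS}_{A\otimes B}=\frac{\sigma_A\,\sigma_B}{\seff}.
\ee
Table~\ref{tab:data} lists determinations of the effective cross section $\seff$ with weak bosons. Their errors are 17\% or more. Channels with jets offer far more events than same-sign $W$ pairs. However, they require the subtraction of a large single parton scattering (SPS) background, and the result depends on the model used for it~\cite{CMSWjj,CMS4j}.

Cao, Liu, Xie and Yan~\cite{Cao} compared the $W\otimes jj$, $Z\otimes jj$ and $W^\pm\otimes W^\pm$ channels and found $Z\otimes jj$ to be the most sensitive. Their template fit to the transverse momentum balance of the leptons assumes a 15\% systematic error in each bin. For $\seff=15$~mb it reaches $^{+9.1\%}_{-7.7\%}$ at 13~TeV and $^{+4.6\%}_{-4.2\%}$ at 100~TeV, and it does not improve with luminosity. The use of the boson transverse momentum $q_T$ as a discriminant also appears in Refs.~\cite{Campbell,Bansal}. Jet fragmentation was added in Ref.~\cite{Kumar}, and CMS has measured DPS-sensitive distributions in this channel~\cite{CMSZ}.

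The cleanest selection we know of is due to Andersen, Monni, Rottoli, Salam and Soto-Ontoso~\cite{Andersen}. They count jets in events with $q_T<2$~GeV and obtain purities of 50--90\%, depending on the jet threshold. The background is thus between 11\% and 100\% of the signal. They observe that a tighter cut brings no further gain, and suggest subtracting the remainder with a $Z+2$ jet calculation. This leaves three questions:
\begin{enumerate}
\item can the SPS contamination be pushed below the limit set by cuts on $q_T$?
\item how well can $\seff$ then be measured?
\item can Eq.~(\ref{pocket}) be tested without subtracting SPS?
\end{enumerate}

We address them by keeping the jet count of Ref.~\cite{Andersen} and replacing the cut by a weight that changes sign. Two ingredients are known. DPS is enhanced relative to SPS at small transverse momentum imbalance~\cite{Blok1,DOS}, and signed weights can project out a polynomial background~\cite{sPlot,COW}. What we add is a proof that the $Z+2$ parton background is analytic in $q_T^2$, the selection needed for this to hold, and explicit bounds on the size and sign of what the weights leave behind.

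Section~\ref{sec:frame} defines the observable, and Sec.~\ref{sec:weights} compares cuts with signed weights. The bounds on the background and the accuracy of $\seff$ are derived in Sec.~\ref{sec:zjj}. In Sec.~\ref{sec:disc} we return to the three questions and state the limitations.

\begin{table}[b]
\caption{Measurements of $\seff$ in channels with weak bosons.}
\label{tab:data}
\begin{tabular}{l|c|l}\hline
DPS channel & $\seff$ (mb) & Collaboration\\ \hline
$W\otimes jj$ & $15.0^{+5.8}_{-4.2}$ & ATLAS~\cite{ATLASWjj}\\
$W\otimes jj$ & $20.7\pm6.6$ & CMS~\cite{CMSWjj}\\
$W^\pm\otimes W^\pm$ & $12.2^{+2.9}_{-2.2}$ & CMS~\cite{CMSWW}\\
$W^\pm\otimes W^\pm$ & $10.6\pm1.8$ & ATLAS~\cite{ATLASWW}\\
$Z\otimes J/\psi$ & $16.6\pm4.7$ & LHCb~\cite{LHCb}\\ \hline
\end{tabular}
\end{table}

\section{Framework}\label{sec:frame}

Let $M$, $Y$ and $\vec q_T$ be the mass, rapidity and transverse momentum of the lepton pair, and put $t=q_T^2$. We select events through $M$, $Y$ and the decay angles in the Collins--Soper frame~\cite{CS}, in a region that lies inside the detector acceptance. Direct cuts on the lepton transverse momenta are avoided because they can generate terms linear in $q_T$~\cite{Ebert,Slade}. In each event, $J$ denotes the number of jets with
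\be\label{jetcuts}
p_0<p_T^j<2p_0,\qquad |y^j-Y|<3/2 .
\ee
The jet radius is at most one, and no jet veto is applied. We require
\be\label{range}
2p_0\le M,\qquad \sqrt s\,e^{-|Y|}\ge 15M .
\ee
Both conditions hold for $p_0=40$~GeV, $81<M<101$~GeV, $|Y|<2$ and any $\sqrt s\ge13$~TeV.

As in Refs.~\cite{Cao,Andersen}, we adopt the factorized model of Eq.~(\ref{pocket}) and neglect the overlap of jets from different scatterings. Secondary scatterings then add on average $\sigma_J(Y)/\seff$ jets to an event, whatever its $t$; see Eq.~(5) of Ref.~\cite{Andersen}. Here $\sigma_J(Y)$ is the inclusive jet cross section in the region (\ref{jetcuts}), with no boson required. The spectrum $d\sigma/dt$ weighted by $J$ is therefore
\begin{align}
G(t)&=\frac{D(t)}{\seff}+S(t),\label{master}\\
D(t)&=\int dY\,\sigma_J(Y)\frac{d\sigma_Z}{dt\,dY},\nn
\end{align}
where $S(t)$ counts the jets of the scattering that produced the boson. Both $G$ and $D$ are measurable. The unknowns are the number $\seff$ and the function $S$.

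\section{Cuts versus Legendre Weights}\label{sec:weights}

We work in a window $0\le t\le T$. Any weight $h(t)$ on it gives an estimate of $1/\seff$,
\be\label{bias}
\frac{\int hG\,dt}{\int hD\,dt}=\frac{1+B[h]}{\seff},\quad
B[h]=\seff\frac{\int hS\,dt}{\int hD\,dt}.
\ee
We call $B$ the contamination. A cut is a weight with $h\ge0$. In that case $B[h]$ is an average of $\seff S/D$, so that
\be\label{floor}
B[h]\ge\seff\min_t\frac{S(t)}{D(t)}\qquad(h\ge0).
\ee
The right-hand side does not vanish, since two SPS jets can balance each other and leave the boson with $q_T=0$.

Signed weights are not subject to Eq.~(\ref{floor}). For a function $F(t)$ define the moments
\be
F_n=\frac1T\int_0^T\!dt\,w_n(t)F(t),\quad w_n(t)=P_n\!\left(1-\frac{2t}{T}\right),
\ee
with $P_n$ the Legendre polynomial. Our observable is $R_n=G_n/D_n$. It is estimated by
\be\label{estimator}
\widehat R_n=\frac{\sum_i J_i\,w_n(t_i)}{\sum_i\sigma_J(Y_i)\,w_n(t_i)},
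\ee
where the sums run over all $Z$ events in the window, with or without jets. From Eq.~(\ref{master}),
\be\label{Bn}
R_n=\frac{1+B_n}{\seff},\qquad B_n=r\,\frac{S_n/S_0}{D_n/D_0},
\ee
where $r=\seff S_0/D_0$ is the ratio of SPS to DPS jets in the whole window. Rodrigues' formula and $n$ integrations by parts give
\begin{align}
(t^m)_n&=(-1)^n c_{mn}T^m,\label{cmn}\\
c_{mn}&=\frac{(m!)^2}{(m-n)!\,(m+n+1)!}\quad(m\ge n),\nn
\end{align}
and $c_{mn}=0$ for $m<n$. The first $n$ Taylor coefficients of $S$ thus drop out of $R_n$, whatever their values.

The signal survives because $D$ has a narrow peak at $t=0$. In an experiment the surviving fraction $D_n/D_0$ is measured. For numerical estimates we take $\sigma_J$ independent of $Y$ and use the benchmark spectrum
\be\label{phi}
\Phi(\vec q_T)=\frac1{\sigma_Z}\frac{d\sigma_Z}{d^2q_T}=\frac{a}{2\pi(a^2+t)^{3/2}},
\ee
with $a=6.25$~GeV. The fraction of events below $t$ is $1-a/\sqrt{a^2+t}$. This puts 4.8\% of them at $q_T<2$~GeV, in agreement with the 4--5\% of Ref.~\cite{Andersen}. With $u=1-2t/T$ one has $a^2+t\propto1-2uz+z^2$, where
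\be\label{z}
z=\frac{\sqrt{a^2+T}-a}{\sqrt{a^2+T}+a}.
\ee
The generating function
\be
\frac{1-z^2}{(1-2uz+z^2)^{3/2}}=\sum_n(2n+1)z^nP_n(u)
\ee
then yields
\be\label{Dn}
\frac{D_n}{D_0}=z^n,\qquad \frac{D_0}{D(0)}=\frac{(1-z)^2}{1+z}.
\ee
We choose $\sqrt T=15$~GeV, for which $z=4/9$. The method works if $S_n$ falls with $n$ much faster than $z^n$.

\section{The $Z\otimes jj$ Channel}\label{sec:zjj}

We study $S(t)$ in two complementary approximations. The first uses the exact matrix elements at the lowest contributing order. The second allows any number of emissions but treats them as independent.

\subsection{Kinematic distribution at order $\alpha_s^2$}\label{sec:LO}

We assume that the parton distributions are analytic in the half-disc
\be
\mathcal H=\{x:\ |x|<1,\ {\rm Re}\,x>0\}
\ee
and bounded there away from $x=0$. This is true of the usual forms $x^{\alpha}(1-x)^{\gamma}$ times a polynomial in $\sqrt x$, with $\gamma\ge0$. The renormalization and factorization scales may depend on $M$ and on the $p_T$ of the counted jet. The result of this subsection is the following.

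\emph{With the selection of Sec.~\ref{sec:frame}, the SPS term $S(t)$ through $\mathcal O(\alpha_s^2)$, including all partonic channels and interferences, extends to a bounded analytic function on the disc $|t|<\Lambda^2$, where $\Lambda=3p_0/5$.}

For $q_T<\Lambda$, a single parton, or two partons clustered together, would form a jet with $p_T^j=q_T<p_0$. Only the tree process $p_a+p_b\to q+p_1+p_2$ contributes. Let parton 1 be the counted jet, with transverse momentum $k_1$ and rapidity $y_1$, and sum over flavor assignments. The two partons are more than $143^\circ$ apart in azimuth, so the jet algorithm imposes no constraint.

Boost to $Y=0$ and write $p^\pm=E\pm p_z$. Let $\vec q_T=\lambda(\cos\phi,\sin\phi)$, with $\phi$ measured from the counted jet. Then
\begin{align}
&q^\pm=m_T=\sqrt{M^2+\lambda^2},\qquad p_1^\pm=k_1e^{\pm(y_1-Y)},\nn\\
&k_2^2=p_2^+p_2^-=(k_1+\lambda e^{i\phi})(k_1+\lambda e^{-i\phi}),\nn\\
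&P^\pm=m_T+p_1^\pm+p_2^\pm,\qquad x_{a,b}=\frac{P^\pm e^{\pm Y}}{\sqrt s}.
\end{align}
The regions $y_2>Y$ and $y_2<Y$ are treated in the same way, so we take the first. There $p_2^+$ runs from $k_2$ to the value $W$ at which $x_a=1$. We set
\be\label{v}
p_2^+=(1-v)k_2+vW,\quad W=\sqrt s\,e^{-Y}-m_T-p_1^+,
\ee
so that $dy_2=(W-k_2)\,dv/p_2^+$ with $0\le v\le1$.

The variables $M,Y,k_1,y_1,\phi,v$ and the decay angles now range over a compact set that does not depend on $\lambda$. Up to factors independent of $\lambda$, the integrand of $S$ is
\be\label{integrand}
\frac{f_a(x_a)f_b(x_b)}{x_ax_b}\,\frac{W-k_2}{p_2^+}\,\overline{|\mathcal M|^2}.
\ee
The spin-summed matrix element is a polynomial in the momenta divided by propagators. The lepton momenta follow from the decay angles by a transverse boost, and are polynomials in $\lambda$, $m_T$ and $1/(M+m_T)$. We must show that no singularity is met for complex $|\lambda|\le\Lambda$.

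\emph{Light-cone components.} Equations~(\ref{jetcuts}) and (\ref{range}) imply $\Lambda\le0.3M$, $k_1\le M$ and $p_1^\pm<4.5M$. Hence
\begin{align}
&{\rm Re}\,m_T>0.95M,\quad |m_T|<1.05M,\quad|\arg m_T|<3^\circ,\nn\\
&{\rm Re}\,W>9M,\quad |\arg W|<1^\circ .
\end{align}
Each factor of $k_2^2$ has modulus between $0.4p_0$ and $1.3M$, and a phase of at most $\arcsin(3/5)<37^\circ$. The root $k_2$ is therefore analytic and obeys the same bounds. By Eq.~(\ref{v}), the phase of $p_2^+$ lies between those of $k_2$ and $W$, and $|p_2^+|\ge{\rm Re}\,k_2\ge0.8|k_2|$. Using $p_2^-=k_2^2/p_2^+$ we find
\be\label{phases}
|\arg p_2^+|<37^\circ,\quad|\arg p_2^-|<75^\circ,\quad |p_2^-|<1.7M .
\ee
Thus $p_2^\pm$, $m_Tp_2^\pm$ and $P^\pm$ all have positive real parts.

\emph{Parton distributions.} We have $|P^-|<8M$ for all $v$, and $|P^+|<8M$ at $v=0$. By Eq.~(\ref{range}), $x_b$ and $x_a|_{v=0}$ lie in $\mathcal H$. Since $x_a=(1-v)\,x_a|_{v=0}+v$ and $\mathcal H$ is convex, $x_a\in\mathcal H$ for all $v<1$. Both stay away from zero because ${\rm Re}\,P^\pm>0.95M$.

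\emph{Propagators.} The boson propagator depends only on $M$. Every other internal line splits the five momenta $p_a,p_b,p_1,p_2,q$ into groups of two and three, so there are ten possible denominators. Five of them,
\begin{align}
&(p_a+p_b)^2=P^+P^-,\nn\\
&(p_a-p_i)^2=-P^+p_i^-,\quad (p_b-p_i)^2=-P^-p_i^+,
\end{align}
with $i=1,2$, are products of nonzero factors. The other five are
\begin{align}
(p_1+p_2)^2&=p_1^+p_2^-+p_1^-p_2^++2k_1(k_1+\lambda\cos\phi),\nn\\
(q+p_1)^2&=M^2+m_T(p_1^++p_1^-)-2k_1\lambda\cos\phi,\nn\\
(q+p_2)^2&=M^2+m_T(p_2^++p_2^-)\nn\\
&\quad+2k_1\lambda\cos\phi+2\lambda^2,\nn\\
-(p_{a,b}-q)^2&=\lambda^2+m_T(p_1^\pm+p_2^\pm).\label{dens}
\end{align}
In the first, each term has a positive real part. The real parts of the remaining ones exceed, in order,
\begin{align}
&M^2+2k_1(0.95M-0.3M)>0,\nn\\
&M^2-0.6M^2-0.18M^2>0,\nn\\
&(1.9\,e^{-3/2}-0.36)\,p_0^2>0 .
\end{align}

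No denominator vanishes on the compact domain. The integrand (\ref{integrand}) is therefore analytic in $\lambda$ and uniformly bounded, and so is its integral. The substitution $\phi\to\phi+\pi$ shows that the integral is even in $\lambda$. It is thus analytic in $t=\lambda^2$, which completes the proof.

The last line of Eq.~(\ref{dens}) explains why the jet window follows the boson in rapidity. If both jets were far from the boson on the same side, this quark propagator would have a pole close to $t=0$ and could imitate the DPS peak.

To bound the contamination, let $|S(t)|\le KS_0$ on the disc. By Cauchy's inequality the coefficient of $t^m$ is at most $KS_0/\Lambda^{2m}$ in modulus. Equation~(\ref{cmn}) gives
\be
\frac{|S_n|}{S_0}\le K\sum_m c_{mn}\frac{T^m}{\Lambda^{2m}}=K(\xi+1)Q_n(\xi),
\ee
where $\xi=2\Lambda^2/T-1$ and $Q_n$ is the Legendre function of the second kind. The equality is Neumann's integral for the $n$th moment of $(1-t/\Lambda^2)^{-1}$. Heine's representation
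\be
Q_n(\xi)=\int_0^\infty\frac{d\theta}{(\xi+\sqrt{\xi^2-1}\cosh\theta)^{n+1}}
\ee
shows that $Q_n\le Q_0z_\Lambda^n$, with $z_\Lambda=\xi-\sqrt{\xi^2-1}$. For $p_0=40$~GeV we have $\xi=4.12$, $z_\Lambda=0.123$ and $(\xi+1)Q_0=1.27$. With the signal moments of Eq.~(\ref{Dn}),
\be\label{geom}
|B_n|\le1.3\,K\,r\,(0.28)^n .
\ee
The constant $K$ is finite and independent of $n$, but we have not evaluated it. In the next subsection all constants are explicit.

\subsection{Kinematic distribution with multiple emissions}\label{sec:IE}

In the independent-emission picture that underlies $q_T$ resummation~\cite{PP}, the Fourier transform of the boson spectrum is
\be\label{poisson}
\widetilde\Phi(\vec b)=\exp\int d^2k\,\rho(k)\big(e^{i\vec b\cdot\vec k}-1\big),
\ee
where $\rho\ge0$ is the emission density and each emission forms its own jet; see Eq.~(1) of Ref.~\cite{MRT}. The benchmark (\ref{phi}) is the exact solution for $\rho=a/(2\pi k^3)$, which gives $\widetilde\Phi=e^{-ab}$.

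Let $\rho_J$ be the part of $\rho$ that passes Eq.~(\ref{jetcuts}). To count jets, multiply each such real emission by $\zeta$ and differentiate at $\zeta=1$. This multiplies $\widetilde\Phi$ by the transform of $\rho_J$, so that
\be\label{conv}
S(t)\propto\int_{p>p_0}\frac{d^2p\;\rho_J(p)}{\big(a^2+|\vec q_T+\vec p\,|^2\big)^{\beta}},
\ee
with $\beta=3/2$. We keep $\beta\ge1$ free in order to test a steeper recoil tail. The bounds below hold for every isotropic $\rho_J\ge0$, so they do not depend on the jet spectrum.

\emph{Size of the moments.} Put $L^2=p^2+a^2$. The azimuthal average of the kernel in Eq.~(\ref{conv}) is
\be
\mathcal K(t)=\int_0^\infty\frac{d\tau\,\tau^{\beta-1}}{\Gamma(\beta)}\,e^{-\tau L^2}e^{-\tau t}I_0(2\tau p\sqrt t).
\ee
The last two factors equal $\sum_m(-\tau t)^m\mathsf L_m(\tau p^2)/m!$, where $\mathsf L_m$ is the Laguerre polynomial. Integrating term by term gives a series in Jacobi polynomials,
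\be\label{jacobi}
\mathcal K(t)=\sum_m\frac{(\beta)_m}{m!}\,P_m^{(\beta-1,0)}\!\left(1-\frac{2a^2}{L^2}\right)\frac{t^m}{L^{2m+2\beta}},
\ee
valid for $t<L^2$, where $(\beta)_m$ is the rising factorial. For $\beta\ge1$ one has $|P_m^{(\beta-1,0)}|\le(\beta)_m/m!$ on $[-1,1]$, by Theorem 7.32.1 of Ref.~\cite{Szego}. We use $L\ge p_0$, apply Eq.~(\ref{cmn}) and integrate over $\rho_J$ to obtain
\begin{align}
|S_n|&\le\epsilon_n\,S(0),\label{eps}\\
\epsilon_n&=\sum_{m\ge n}g_m\,c_{mn},\quad
g_m=\left[\frac{(\beta)_m}{m!}\right]^2\frac{T^m}{p_0^{2m}}.\nn
\end{align}
Next, note that
\be
\nabla^2(a^2+k^2)^{-\beta}=\frac{4\beta(\beta k^2-a^2)}{(a^2+k^2)^{\beta+2}}.
\ee
This is positive for all $k\ge p_0-\sqrt T=25$~GeV. Circular means of a subharmonic function grow with the radius, so $S(t)$ increases across the window and $S(0)\le S_0$. Hence
\be\label{Bbound}
|B_n|\le r\,\epsilon_n\,z^{-n}.
\ee

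For $\beta=3/2$ and $T/p_0^2=9/64$, the coefficients $g_1,\dots,g_6$ are $0.3164$, $0.06952$, $0.01331$, $2.368\times10^{-3}$, $4.03\times10^{-4}$ and $6.65\times10^{-5}$. Each later one is less than $0.17$ times its predecessor. For example,
\be
\epsilon_3=\frac{g_3}{140}+\frac{g_4}{70}+\frac{5g_5}{252}+\frac{g_6}{42}+\dots=1.39\times10^{-4}.
\ee
In the same way $\epsilon_0<1.186$, $\epsilon_1=6.67\times10^{-2}$, $\epsilon_2=3.15\times10^{-3}$ and $\epsilon_4=5.91\times10^{-6}$.

\emph{Limit for cuts.} Since $S$ increases and $D$ decreases, the minimum in Eq.~(\ref{floor}) is at $t=0$. Equations~(\ref{Dn}) and (\ref{eps}) then give, for $\beta=3/2$ and every $h\ge0$,
\be\label{floor2}
B[h]\ge\frac{r}{\epsilon_0}\frac{(1-z)^2}{1+z}>0.18\,r .
\ee
In contrast, $|B_3|<0.0016\,r$. The cubic weight improves on the best possible cut by a factor of more than 100, for any value of $r$.

\emph{Sign of the moments.} For $\beta=3/2$ the Jacobi polynomial in Eq.~(\ref{jacobi}), divided by its value at 1, is
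\be
{}_2F_1\!\left(-m,m+\tfrac32;\tfrac32;\kappa\right)=1-\tfrac13m(2m+3)\kappa+\dots,
\ee
with $\kappa=a^2/L^2<0.024$. For $m\le7$ the terms alternate and decrease, so the sum is positive. For $m\le4$ it exceeds $0.64$.

Now take $n\le4$ and consider the series for $(-1)^n\mathcal K_n$. In units of $L^{-2\beta}(p_0/L)^{2n}$, the term $m=n$ exceeds $0.64\,g_nc_{nn}>2\times10^{-6}$. The terms with $n<m\le7$ are positive. Because $c_{mn}\le1/(m+1)$, the rest are bounded in total by $\frac19\sum_{m\ge8}g_m<3\times10^{-7}$. Thus $S_n$ has the sign $(-1)^n$, and
\be\label{bracket}
R_1,\,R_3\ \le\ \frac1{\seff}\ \le\ R_0,\,R_2,\,R_4 .
\ee
Both ends of this bracket are measurable, and its derivation does not use the normalization of the background.

\subsection{Determining $\seff$}\label{sec:stat}

Let the window contain $N$ events, and let $\nu=\sigma_J/\seff$ be the mean number of DPS jets per event. For large $N$, error propagation in the ratio (\ref{estimator}) gives the relative statistical error
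\be
\delta_n^2=\frac{\langle w_n^2(J-\mu)^2\rangle}{N\nu^2\langle w_n\rangle^2},\qquad \mu=\nu(1+B_n),
\ee
where the averages are over $Z$ events and $\langle w_n\rangle=z^n$. At fixed $t$ the mean of $J$ is at least $\nu$. For $|B_n|\le1$, replacing $(J-\mu)^2$ by $J^2$ can therefore only increase the result. We assume $\langle J^2\rangle\le2\langle J\rangle$ at each $t$, which holds if at most two jets pass Eq.~(\ref{jetcuts}).

The DPS part of $\langle w_n^2J\rangle$ is $\nu v_n$, with $v_n=\langle w_n^2\rangle$. It follows from expanding $P_n^2$ in Legendre polynomials and using Eq.~(\ref{Dn}). For instance,
\be
v_3=\tfrac17+\tfrac4{21}z^2+\tfrac{18}{77}z^4+\tfrac{100}{231}z^6 .
\ee
The values for $n=1,\dots,4$ are $0.465$, $0.277$, $0.193$ and $0.148$.

The SPS part would be $\nu r/(2n+1)$ for constant $S$. A term linear in $t$ does not change this, since $w_n^2$ is symmetric about $T/2$. For $\beta=3/2$ the higher terms change it by a fraction of at most $\frac12\sum_{m\ge2}g_m<0.05$. We arrive at
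\be\label{stat}
\delta_n\le z^{-n}\sqrt{\frac{2}{N\nu}\left(v_n+\frac{1.05\,r}{2n+1}\right)} .
\ee

We evaluate the bounds with three inputs:
\begin{itemize}
\item $r=3$. Reference~\cite{Andersen} finds a purity of about 25\% for $q_T<15$~GeV and $p_T^j>40$~GeV, in a simulation that includes the $Z+2$ jet matrix element. Its jet window, $|y^j|<2$ with no upper $p_T$ cut, differs somewhat from ours.
\item $N=1.5\times10^8$ for $300~{\rm fb}^{-1}$. This scales the $1.2\times10^7$ dimuon events with $q_T<2$~GeV quoted there for 13.6~TeV to our window, using Eq.~(\ref{phi}). We assume that adding electrons makes up for our tighter lepton selection.
\item $\nu=10^{-3}$. This is an assumed round value, corresponding to $\sigma_J=15~\mu$b and $\seff=15$~mb. It enters only through $\delta_n\propto(N\nu)^{-1/2}$.
\end{itemize}

\begin{table}
\caption{SPS contamination and statistical error, in percent, for $p_0=40$~GeV, $q_T<15$~GeV and $r=3$. The first row is the lower bound (\ref{floor2}). All other entries are upper bounds from Eqs.~(\ref{Bbound}) and (\ref{stat}). The statistical errors are for $\beta=3/2$. No background is subtracted.}
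\label{tab:res}
\begin{tabular}{l|c|c|c|c}\hline
 & \multicolumn{2}{c|}{$|B|$} & \multicolumn{2}{c}{$\delta_n$}\\
Weight & $\beta=3/2$ & $\beta=2$ & $300~{\rm fb}^{-1}$ & $3000~{\rm fb}^{-1}$\\ \hline
any cut & $>54$ & & & \\ \hline
$w_1$ & 46 & 89 & 1.1 & 0.32\\
$w_2$ & 4.8 & 14 & 1.8 & 0.56\\
$w_3$ & 0.48 & 1.8 & 3.4 & 1.1\\
$w_4$ & 0.046 & 0.21 & 6.7 & 2.1\\ \hline
\end{tabular}
\end{table}

The results are collected in Table~\ref{tab:res}. The cubic weight is the best compromise. For an input $\seff=15$~mb, the errors on $1/R_3$ in mb are
\begin{align}
&\pm0.51\,({\rm stat})\pm0.07\,({\rm SPS}),&&300~{\rm fb}^{-1},\nn\\
&\pm0.16\,({\rm stat})\pm0.07\,({\rm SPS}),&&3000~{\rm fb}^{-1}.
\end{align}
There is some room for error in the background model. At $300~{\rm fb}^{-1}$, the true $|B_3|$ could be seven times the benchmark bound before it equals the statistical error. With the steeper tail $\beta=2$ and the same signal shape, the quartic weight still leaves only 0.21\%.

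\section{Discussion and Conclusions}\label{sec:disc}

We can now answer the questions of Sec.~\ref{sec:intro}.

First, the limit on purity found in Ref.~\cite{Andersen} applies to nonnegative weights only. With the exact $\mathcal O(\alpha_s^2)$ matrix elements, the Legendre moments of the background fall geometrically. This holds at both 13 and 100~TeV. In the all-order benchmark the contamination drops from at least 54\% to below 0.5\%. That is also twenty times smaller than the 11\% which corresponds to the highest purity quoted in Ref.~\cite{Andersen}.

Second, the SPS background no longer limits the accuracy of $\seff$ in the benchmark. If a cut is followed by a subtraction accurate to 15\%, an error of at least 8\% remains at this jet threshold, similar to the projection of Ref.~\cite{Cao}. The cubic weight needs no subtraction. Adding its statistical and SPS errors linearly gives 3.9\% with $300~{\rm fb}^{-1}$ and 1.6\% with $3000~{\rm fb}^{-1}$.

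Third, Eq.~(\ref{bracket}) provides a test of the factorized model, which must give $R_4\ge R_3$. Perturbative splitting correlates the two scatterings~\cite{Blok1,Blok2,DGS}. Reference~\cite{Andersen} estimates that it makes the DPS jet rate for $q_T<15$~GeV larger by 25--30\% than that for $q_T<2$~GeV. As an illustration, give the DPS events the spectrum (\ref{phi}) with $a=7.5$~GeV, which produces a 27\% increase. Their moments then scale with $z'=0.382$, so that $z'/z=0.859$. Including the SPS terms, $R_4/R_3<0.87$. Under the factorized model the statistical error of this ratio is at most $\delta_3+\delta_4=3.2\%$ with $3000~{\rm fb}^{-1}$, so the effect amounts to four standard deviations. If it is seen, $\seff$ is not a single number, and the $G_n$ measure the moments of the DPS spectrum instead.

These conclusions have the following limitations.
\begin{itemize}
\item The percentages are bounds within the model of Eqs.~(\ref{phi}) and (\ref{conv}). That model omits correlated emissions and is only a rough description at $p_0\simeq0.44M$. For the exact matrix elements we have proved the rate in Eq.~(\ref{geom}), but not the value of $K$ or the signs in Eq.~(\ref{bracket}). Both can be checked by a tree-level integration.
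\item Analyticity is not claimed at higher orders. Loop graphs in which both incoming partons split can contain logarithms of $t$~\cite{GS}. The weights do not cancel these terms, which belong to the region where SPS and DPS overlap~\cite{DGS}.
\item The error on $\sigma_J$, jets from pile-up, jet overlap, non-Drell--Yan backgrounds and detector effects are not included. The 15\% of Ref.~\cite{Cao} stands for all systematic errors, so the comparison with it is incomplete. Our total at $300~{\rm fb}^{-1}$ stays below its 13~TeV projection if the omitted errors, added in quadrature, are under about 6\%.
\item The method needs $q_T$ to be resolved to a few GeV, so it does not carry over directly to the $W$ channels.
\end{itemize}

Within these limits, $\seff$ can be obtained in the $Z\otimes jj$ channel from the inclusive jet cross section and the two weighted event sums of Eq.~(\ref{estimator}), without a simulated SPS template.

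\end{document}
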